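\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

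\title{Refined Donaldson--Thomas Theory of the Conifold\\ and $\osp(1|2)$: a Proof by Mass Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Szendr\H{o}i's theorem that the vanishing cycle cohomology of the stable pair spaces of the resolved conifold is $\Lambda^*\C[x,y]$, equivariantly for $\GL(2)\times\C^*$. Adding a quadratic term to the conifold potential turns its critical equations into the relations of the Lie superalgebra $\osp(1|2)$. By complete reducibility, each moduli space then breaks up into products of Grassmannians, and by Morse theory its cohomology does not change. This constructs the isomorphism and proves Hard Lefschetz at the same time, with no use of Hodge modules, wall crossing or localization.
\end{abstract}

\section{Introduction}

We study the moduli spaces $\cN_{l,m}$ of stable pairs~\cite{PT} on the resolved conifold $\mathcal O_{\PP^1}(-1)^{\oplus2}$, with curve class~$l$ and Euler characteristic~$m$. Each is the critical locus of a function on a smooth space of quiver representations, and so carries a perverse sheaf $\Phi_{l,m}$ of vanishing cycles. In connection with Nekrasov's partition function, Szendr\H{o}i~\cite[Theorem~5.1]{Sz} proved that there is a $\GL(2)\times\C^*$-equivariant isomorphism
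\[
\bigoplus_{l,m}\hH^*(\cN_{l,m},\Phi_{l,m})\cong\Lambda^*\C[x,y],
\]
where $\SL(2)$ acts on the left through the Lefschetz operator. His proof compares characters. It rests on the motivic computation of Morrison, Mozgovoy, Nagao and Szendr\H{o}i~\cite{MMNS}, and on the purity and Hard Lefschetz theorems of Davison, Maulik, Sch\"urmann and Szendr\H{o}i~\cite{DMSS}, which come from Saito's theory of mixed Hodge modules.

Our purpose is to prove the theorem without either input. The conifold potential is the supertrace $\str(A^2B^2)$ of two odd operators, and we replace it by $\str(A^2B^2+sAB)$. For $s\neq0$ the critical points are representations of $\osp(1|2)$, which are semisimple. The singular space $\cN_{l,m}$ is thereby deformed to a disjoint union of products of Grassmannians, and the cohomology of a Grassmannian is an exterior power. Beyond the definition of the objects involved, we need only linear algebra, basic Morse theory and Pieri's rule. The same argument gives the truncated version~\cite[Theorem~5.2]{Sz} for the other stability chambers.

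\section{The moduli spaces and their cohomology}

The conifold quiver has arrows $a_{01},b_{01}$ from vertex $0$ to vertex $1$ and arrows $a_{10},b_{10}$ in the other direction. It carries the potential~\cite{KW}
\[
W=a_{01}a_{10}b_{01}b_{10}-a_{01}b_{10}b_{01}a_{10},
\]
where paths are read from left to right. We regard a representation as a $\Z/2$-graded space $V=V_0\oplus V_1$ with two odd operators $A=a_{01}+a_{10}$ and $B=b_{01}+b_{10}$. Subrepresentations and homomorphisms are always graded. Writing $\str=\Tr_{V_0}-\Tr_{V_1}$, we have
\[
\Tr W=\Tr_{V_0}(B^2A^2)-\Tr_{V_0}(AB^2A)=\str(A^2B^2).
\]

Fix $l$ and $m$, and let $\dim V_0=m$ and $\dim V_1=m-l$. Let $E$ be the vector space of pairs $(A,B)$, and let $G=\GL(V_0)\times\GL(V_1)$. A framing is a vector $v\in V_0$. Up to scale, the stability parameters in the chamber $\cC_n$, for $n\geq0$, are
\[
\theta(S)=(1-\tau)\dim S_0+\tau\dim S_1,\qquad n<\tau<n+1.
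\]
Following~\cite[Section~2.1]{NN}, a triple $(A,B,v)$ is \emph{stable} if
\begin{enumerate}\itemsep=0pt
\item[(S1)] $\theta(S)<0$ for every nonzero subrepresentation $S\subseteq V$;
\item[(S2)] $\theta(V/S)>0$ for every proper subrepresentation $S\subset V$ containing $v$.
\end{enumerate}
We take $\tau$ rational and generic, so that there are no strictly semistable triples. By King's construction~\cite{King}, $G$ acts freely on the stable triples, and the quotient $N$ is a smooth variety, projective over the affine quotient $(E\times V_0)/\!/G$, with a relatively ample line bundle $\cL$. The scalars in $G$ rescale $v$ and fix $E$, so this affine quotient is $E/\!/G$. Two consequences will be used.
\begin{enumerate}\itemsep=0pt
\item[(P1)] The points of $N$ represented by triples with $(A,B)$ in a given bounded subset of $E$ form a relatively compact set.
\item[(P2)] The bundle $\cL$ is ample on every compact subvariety of $N$.
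\end{enumerate}

Let $\cN^\theta_{l,m}\subset N$ be the critical scheme of $f_0=\Tr W$, and let $\Phi^\theta_{l,m}=\phi_{f_0}\Q_N[\dim N]$ be its perverse sheaf of vanishing cycles. For fixed $l,m$ and $n\gg0$, Nagao and Nakajima~\cite{NN} identify $\cN^\theta_{l,m}$ with the stable pair space $\cN_{l,m}$. In~\cite{Sz}, the coefficient system $\Phi_{l,m}$ and the polarization $\cL_{l,m}$ are \emph{defined} through this identification, as $\Phi^\theta_{l,m}$ and the restriction of $\cL$.

We will compute with the real description of vanishing cycles. For a smooth real function $h$ on a manifold $N$ which vanishes on its critical set $Z$, put
\[
M^*(h)=\hH^*\big(Z,(R\Gamma_{\{h\geq0\}}\Q_N)|_Z\big)=\varinjlim_{U\supset Z}H^*\big(U,U\cap\{h<0\};\Q\big),
\]
the limit being over open neighbourhoods of $Z$. This is a graded $H^*(N)$-module under cup product. For holomorphic $f$ there is the standard identification $\phi_f\Q_N=(R\Gamma_{\{\re f\geq0\}}\Q_N)|_{f^{-1}(0)}$; see~\cite[Exercise~VIII.13]{KS}. The homogeneous function $f_0$ vanishes at its critical points, so
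\begin{equation}\label{eq:real}
\hH^i\big(\cN^\theta_{l,m},\Phi^\theta_{l,m}\big)=M^{i+\dim N}(\re f_0).
\end{equation}

\section{The massive potential}

For $s\in\C$, consider the function
\[
f_s=\str\big(A^2B^2+sAB\big)
\]
on $E$ and on $N$, and let $Z_s\subset N$ be its critical scheme. Thus $Z_0=\cN^\theta_{l,m}$. Put $H=AB+BA$, so that $[H,A]=[B,A^2]$ and $[H,B]=[A,B^2]$. Since $\str(XY)=-\str(YX)$ for odd $X$ and $Y$, the derivative of $f_s$ in the direction $(\alpha,\beta)$ is
\[
\str\big(\alpha([H,B]+sB)\big)+\str\big(\beta([H,A]-sA)\big).
\]
Hence the critical scheme is cut out by
\begin{equation}\label{eq:crit}
[H,A]=sA,\qquad [H,B]=-sB.
\end{equation}

We first record the known compactness of the undeformed space.

\begin{Proposition}\label{prop:compact}
The scheme $Z_0$ is compact.
\end{Proposition}

\begin{proof}
For $s=0$, the equations say that $A^2$, $B^2$ and $H$ commute with $A$ and $B$. Let $X$ be one of $A$, $B$, $A+B$. The part $S\subseteq V$ on which $X^2$ is invertible is then a subrepresentation. As $X$ is odd, $\dim S_0=\dim S_1$, so $\theta(S)\geq0$, and $S=0$ by~(S1). Therefore $A^2$, $B^2$ and $H=(A+B)^2-A^2-B^2$ are nilpotent.

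Being central, they generate a nilpotent ideal in the algebra generated by $A$ and $B$, and this ideal contains every word of length three. So all long words vanish, and $A$ and $B$ are strictly triangular in a common homogeneous basis. Rescaling the basis makes $(A,B)$ as small as we like. Now apply~(P1).
\end{proof}

For $s=1$, the equations~\eqref{eq:crit} are the defining relations of $\osp(1|2)$. Let us call a finite-dimensional solution $(V,A,B)$ of them a \emph{module}. The next result is classical~\cite{DH}, and we include a proof.

\begin{Proposition}\label{prop:osp}
Every module is a direct sum of simple modules. For each $j\geq1$, there is one simple module $L_j$ of dimension $(j,j-1)$ and one simple module $L'_j$ of dimension $(j-1,j)$, and there are no others. All of them are given by real matrices.
\end{Proposition}

\begin{proof}
Let $V\neq0$ be a module. The relations give $[H,A^2]=2A^2$, $[H,B^2]=-2B^2$ and $[A^2,B^2]=-H$. So $(A^2,H,-B^2)$ is an $\slt$-triple, and $H$ is diagonalizable with integer eigenvalues. Let $\lambda$ be the largest one and $w$ a homogeneous $\lambda$-eigenvector. Then $Aw=0$, and $w_r=B^rw$ satisfies $Hw_r=(\lambda-r)w_r$. From $AB=H-BA$ we get $Aw_r=c_rw_{r-1}$, where $c_0=0$ and $c_r+c_{r+1}=\lambda-r$. That is,
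\[
c_{2p}=-p,\qquad c_{2p+1}=\lambda-p.
\]
If $w_r$ is the first of these vectors to vanish, then $c_r=0$. Hence $r=2j-1$ and $\lambda=j-1$ for some $j\geq1$. The vectors $w_0,\dots,w_{2j-2}$ span a submodule $L$, which is simple because $c_1,\dots,c_{2j-2}$ are nonzero. Conversely, these formulas define a module for every $j$. We call it $L_j$ or $L'_j$ according as $w$ is even or odd.

It remains to find a complement to $L$. The dual space $V^*$ is a module under $(B^t,A^t)$, with $H^t$ in the role of $H$. Choose a homogeneous $\lambda$-eigenvector $u\in V^*$ with $u(w)\neq0$. By the above, $u$ generates a submodule of dimension $2j-1$. Its annihilator is a submodule of $V$ of codimension $2j-1$ which does not contain $w$. It therefore meets the simple module $L$ trivially, and is a complement.
\end{proof}

\begin{Proposition}\label{prop:grass}
Let $\theta\in\cC_n$. For $s\neq0$, the scheme $Z_s$ is smooth, and is the disjoint union of the varieties
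\[
Y_k=\prod_{j=1}^n\Gr(k_j,j),\qquad\text{where}\quad 0\leq k_j\leq j,\quad \sum_j k_j=l,\quad \sum_j jk_j=m.
\]
The critical values of $f_s$ lie in $s^2\R$. The union of the $Z_s$ for $0<|s|\leq2$ is relatively compact in $N$.
\end{Proposition}

\begin{proof}
The automorphism $(A,B,v)\mapsto(sA,B,v)$ of $N$ pulls $f_s$ back to $s^2f_1$. By Proposition~\ref{prop:osp}, the critical points of $f_1$ in $E$ form finitely many $G$-orbits, each containing a pair of real matrices. This proves the claim on critical values and, by~(P1), the last claim. It also reduces the first claim to $s=1$.

A Zariski tangent vector to the critical scheme of $f_1$ in $E$ is a first-order deformation of a module $V$, and so defines an extension of $V$ by itself. This extension splits, which means that the vector is tangent to the $G$-orbit. So this critical scheme is smooth, and is the disjoint union of its orbits. Consequently $Z_1$ is the disjoint union, over the isomorphism classes of modules $V$ of dimension $(m,m-l)$, of the smooth quotients $\{v\in V_0\text{ stable}\}/\Aut(V)$.

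We have $\theta(L_j)=j-\tau$ and $\theta(L'_j)=j-1+\tau>0$. Since $V$ is semisimple, (S1) holds if and only if
\[
V=\bigoplus_{j=1}^nL_j\otimes K_j
\]
for some vector spaces $K_j$. Their dimensions $k_j$ satisfy $\sum k_j=l$ and $\sum jk_j=m$. Every nonzero quotient of such a module has $\theta<0$, so (S2) says that $v$ generates $V$. Write $v$ as a collection of linear maps $v_j\colon K_j^*\to(L_j)_0\cong\C^j$. The submodules of $V$ are the sums $\bigoplus L_j\otimes K'_j$ with $K'_j\subseteq K_j$, so $v$ generates $V$ if and only if every $v_j$ is injective. The quotient of this set by $\Aut(V)=\prod\GL(K_j)$ is $Y_k$.
\end{proof}

\begin{Remark}
The model for this deformation is the mass perturbation of $N=4$ gauge theory, which turns three commuting matrices into an $\slt$-triple; see Vafa and Witten~\cite{VW}. The cubic presentation of $\osp(1|2)$ is well known, for instance from the theory of down-up algebras~\cite{BR}, and solutions of size $(j,j-1)$ to cubic equations of this kind occur as vacua of mass-deformed ABJM theory~\cite{GRVV,NP}. In Donaldson--Thomas theory, other deformations of the conifold potential are studied in~\cite{CMPS}, and Davison~\cite{Dav} uses quadratic terms to pass from tripled quivers to the conifold and its generalizations. We have not found the deformation $f_s$ used to compute the cohomology of stable pair spaces.
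\end{Remark}

\section{Deformation and Morse theory}

Cohomological Donaldson--Thomas invariants are not deformation invariant in general~\cite{Sz2}. Here, however, the ambient manifold is fixed and no critical point escapes to infinity. We can therefore use the following form of the continuation principle of Gromoll--Meyer~\cite{GM} and Conley~\cite{Co}. It is proved in Appendix~\ref{app}.

\begin{Proposition}\label{prop:cont}
Let $h_t$, for $t\in[0,1]$, be a smooth family of real functions on a manifold $N$. Suppose that each $h_t$ vanishes on its critical set, and that the union of these critical sets is relatively compact. Then the family determines an isomorphism $M^*(h_0)\cong M^*(h_1)$ of graded $H^*(N)$-modules.
\end{Proposition}

\begin{Corollary}\label{cor:main}
For $\theta\in\cC_n$, there is an isomorphism of graded $H^*(N)$-modules
\[
\hH^*\big(\cN^\theta_{l,m},\Phi^\theta_{l,m}\big)\cong\bigoplus_kH^{*+\dim Y_k}(Y_k,\Q),
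\]
canonical up to a sign on each summand.
\end{Corollary}

\begin{proof}
Put $s(t)=(1+\sqrt{-1})\,t$ and $h_t=\re f_{s(t)}$. The critical set of $h_t$ is $Z_{s(t)}$. Since $s(t)^2$ is purely imaginary, Propositions~\ref{prop:compact} and~\ref{prop:grass} show that Proposition~\ref{prop:cont} applies. By~\eqref{eq:real}, the left hand side is thus $M^{*+\dim N}(h_1)$.

The critical scheme of $f_{s(1)}$ is smooth, so the Hessian of $f_{s(1)}$ is nondegenerate in the normal directions. The real part of a nondegenerate complex quadratic form in $d$ variables has signature $(d,d)$. Hence $h_1$ is a Morse--Bott function, of index $d_k=\dim N-\dim Y_k$ along $Y_k$, where the dimensions are complex. The negative normal bundle of $Y_k$ is orientable, because $Y_k$ is simply connected. Once it is oriented, the Morse--Bott lemma and the Thom isomorphism give an $H^*(N)$-linear isomorphism $M^*(h_1)\cong\bigoplus_kH^{*-d_k}(Y_k,\Q)$. Reversing an orientation changes the sign on the corresponding summand.
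\end{proof}

\begin{Example}
For $l=1$, the only component is $\PP^{m-1}$. The non-reduced space $\cN_{2,4}$ deforms to the disjoint union of $\PP^2$ and a point, corresponding to the modules $L_1\oplus L_3$ and $L_2\oplus L_2$. Its Betti numbers are therefore $1,2,1$ in degrees $-2,0,2$, in agreement with~\cite[Example~4.5]{Sz}. The space $\cN_{2,5}$ deforms to $\PP^3\sqcup(\PP^1\times\PP^2)$, and has Betti numbers $2,3,3,2$ in degrees $-3,-1,1,3$.
\end{Example}

\section{The exterior space and Hard Lefschetz}

From now on, cohomology has complex coefficients. Let $P_j\subset\C[x,y]$ be the $j$-dimensional space of homogeneous polynomials of degree $j-1$. The operators
\[
e=x\partial_y,\qquad \eta=x\partial_x-y\partial_y
\]
are the raising operator and the Cartan element of $\slt$. They act on exterior powers as derivations. We need the familiar description of the cohomology of a Grassmannian; compare~\cite{Pr}.

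\begin{Proposition}\label{prop:pieri}
Let $\sigma$ be the Pl\"ucker class of $\Gr(k,j)$, and let $c>0$. The Schubert basis determines an isomorphism $H^*(\Gr(k,j))\cong\Lambda^kP_j$ which takes $H^{i+k(j-k)}$ to the $i$-eigenspace of $\eta$, and takes cup product with $c\sigma$ to $e$.
\end{Proposition}

\begin{proof}
Put $p_r=x^ry^{j-1-r}/(j-1-r)!$ for $0\leq r<j$, and put $p_j=0$. Then $ep_r=p_{r+1}$ and $\eta p_r=(2r-j+1)p_r$. For a partition $\mu$ in the $k\times(j-k)$ box, send the Schubert class $\sigma_\mu$ to
\[
c^{-|\mu|}\,p_{\mu_k}\wedge p_{\mu_{k-1}+1}\wedge\dots\wedge p_{\mu_1+k-1}.
\]
These vectors form a basis of $\Lambda^kP_j$, with $\eta$-eigenvalues $2|\mu|-k(j-k)$. On the wedge products, $e$ acts by adding one box to $\mu$ in all possible ways. By Pieri's rule, so does $\sigma$ on the Schubert classes.
\end{proof}

Let $\GL(2)$ act on $\Lambda^*\C[x,y]$ through its action on the span of $x$ and $y$, and let $\C^*$ act with weight $l$ on $\Lambda^l$. As in~\cite{Sz}, the parity of an element is its total degree in $x$ and $y$ modulo~$2$. On $\hH^*(\cN_{l,m},\Phi_{l,m})$, parity is cohomological degree modulo~$2$, the scalars of $\GL(2)$ act with weight $m-l$, and $\C^*$ acts with weight $l$. The group $\SL(2)$ is to act through the Lefschetz operator $c_1(\cL_{l,m})$; that it does so is part of the statement. We can now prove the main theorem of~\cite{Sz}.

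\begin{Theorem}\label{thm:main}
Cup product with $c_1(\cL_{l,m})$ satisfies Hard Lefschetz on $\hH^*(\cN_{l,m},\Phi_{l,m})$, and the actions just described combine into an action of $\GL(2)\times\C^*$. The mass deformation gives a $\GL(2)\times\C^*$-equivariant isomorphism of super vector spaces
\[
\bigoplus_{l,m}\hH^*(\cN_{l,m},\Phi_{l,m})\cong\Lambda^*\C[x,y],
\]
canonical up to a sign on each summand $\bigotimes_j\Lambda^{k_j}P_j$ of the right hand side.

For $\theta\in\cC_n$, the same statements hold for $\bigoplus_{l,m}\hH^*(\cN^\theta_{l,m},\Phi^\theta_{l,m})$, with $\C[x,y]$ replaced by the space $\C[x,y]_{n-1}$ of polynomials of degree at most $n-1$.
\end{Theorem}

\begin{proof}
Fix $l$, $m$ and $\theta\in\cC_n$. By~(P2), $\cL$ is ample on each component $Y_k$. So its first Chern class restricts to $\sum_jc_j\sigma^{(j)}$ with all $c_j>0$, where $\sigma^{(j)}$ is the Pl\"ucker class of the $j$-th factor. (If that factor is a point, take $c_j=1$.) Corollary~\ref{cor:main}, the K\"unneth formula and Proposition~\ref{prop:pieri} now give an isomorphism
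\begin{equation}\label{eq:final}
\hH^*\big(\cN^\theta_{l,m},\Phi^\theta_{l,m}\big)\cong\bigoplus_k\ \bigotimes_{j=1}^n\Lambda^{k_j}P_j,
\end{equation}
which takes $\hH^i$ to the $i$-eigenspace of $\eta$, and takes cup product with $c_1(\cL)$ to $e$.

The sum is over all $k$ with $\sum k_j=l$ and $\sum(j-1)k_j=m-l$. Since $\C[x,y]_{n-1}=P_1\oplus\dots\oplus P_n$, the right hand side of~\eqref{eq:final} is exactly the part of $\Lambda^l\C[x,y]_{n-1}$ of total degree $m-l$ in $x$ and $y$. This is a finite-dimensional representation of $\GL(2)$, on which the scalars act with weight $m-l$. In particular $e^i$ maps the $(-i)$-eigenspace of $\eta$ isomorphically to the $i$-eigenspace, which is Hard Lefschetz.

An $\slt$-triple is determined by its raising operator and its Cartan element. Hence~\eqref{eq:final} identifies the Lefschetz action with the given action of $\slt$. The eigenvalues of $\eta$ are congruent to $m-l$ modulo~$2$. So the parities agree, and the actions of $\SL(2)$ and of the scalars on the left combine into an action of $\GL(2)$ for which~\eqref{eq:final} is equivariant. The factor $\C^*$ acts with weight $l$ on both sides.

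Summing over $l$ and $m$ proves the statement for $\cC_n$. For stable pairs, choose $n>m$ so large that $\cN^\theta_{l,m}=\cN_{l,m}$. The right hand side of~\eqref{eq:final} is then the whole degree $m-l$ part of $\Lambda^l\C[x,y]$, and we again sum over $l$ and $m$.
\end{proof}

\begin{Remark}
Taking characters in Theorem~\ref{thm:main} gives
\[
\sum_{l,m,i}\big({-t^{1/2}}\big)^i\dim\hH^i(\cN_{l,m},\Phi_{l,m})\,T^lq^m=\prod_{j\geq1}\prod_{r=0}^{j-1}\big(1-(-1)^jt^{r-(j-1)/2}q^jT\big).
\]
This is the product found in~\cite{MMNS} for weight polynomials, obtained here directly for Poincar\'e polynomials. The two are related by the purity theorem of~\cite{DMSS}, which we neither use nor reprove. Nor do we address the further proposal in~\cite{Sz} that the isomorphism should be characterized by an action of the cohomological Hall algebra.
\end{Remark}

\begin{Remark}
Grassmannians have appeared in this problem before, through wall crossing. Nagao and Nakajima~\cite{NN} obtain the numerical product formula from stratifications by Grassmannian bundles. Toda~\cite{To} categorifies it using Grassmannian flips and window categories, and finds the same multiplicities $\prod_j\binom{j}{k_j}$. Other available routes to the character are cohomological wall crossing~\cite{DM} and hyperbolic localization~\cite{De}; these still leave Hard Lefschetz to be proved separately. In the present argument all the Grassmannians lie in the one variety $N$, so the Lefschetz operator restricts to them and can be read off.
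\end{Remark}

\appendix

\section{The continuation principle}\label{app}

We prove Proposition~\ref{prop:cont}. Let $C_t$ be the critical set of $h_t$, and fix $t_0\in[0,1]$.

Choose a proper smooth function $\rho\colon N\to[0,\infty)$. By Sard's theorem there is a number $r>\sup\rho(\bigcup_tC_t)$ which is a regular value both of $\rho$ and of its restriction to the submanifold $h_{t_0}^{-1}(0)\setminus C_{t_0}$. Then $K=\{\rho\leq r\}$ is a compact manifold with boundary, every $C_t$ lies in its interior, and $0$ is a regular value of $h_{t_0}|_{\partial K}$. By compactness, there are $\delta>0$ and an interval $J$ around $t_0$ in $[0,1]$ such that $h_t|_{\partial K}$ has no critical value in $[-\delta,\delta]$ for $t\in J$. Put $K_t^\pm=K\cap\{h_t\leq\pm\delta\}$.

We claim that for $t\in J$, restriction maps give an isomorphism
\begin{equation}\label{eq:pair}
H^*(K_t^+,K_t^-)\cong M^*(h_t).
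\end{equation}
Every nonzero number in $[-\delta,\delta]$ is a regular value of $h_t$ on $K$ and on $\partial K$. By Ehresmann's theorem, $h_t|_K$ is a trivial fibration over $[-\delta,0)$ and over $(0,\delta]$. Setting $\cF=R\Gamma_{\{h_t\geq0\}}\Q_K$, we get for every $0<\epsilon\leq\delta$ that
\[
H^*(K_t^+,K_t^-)\cong H^*\big(K\cap\{h_t<\epsilon\},K\cap\{h_t<0\}\big)=\hH^*\big(K\cap\{h_t<\epsilon\},\cF\big).
\]
The sets $K\cap\{h_t<\epsilon\}$ form a basis of neighbourhoods of $K\cap\{h_t\leq0\}$ in $K$. Letting $\epsilon\to0$, we see that this group is $\hH^*(K\cap\{h_t\leq0\},\cF)$. The stalks of $\cF$ vanish where $h_t<0$. They also vanish at the points of $K\cap h_t^{-1}(0)$ outside $C_t$, including those on $\partial K$: near such a point, $h_t$ is a coordinate on a cube or half-cube, whose subset $\{h_t<0\}$ is contractible. Only $C_t$ contributes, and~\eqref{eq:pair} follows.

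Next, choose a time-dependent vector field $\xi_t$ on $K$, for $t\in J$, which is tangent to $\partial K$ and satisfies $\partial_th_t+\xi_th_t=0$ near $\{h_t=\pm\delta\}$. Such fields exist locally, because $\pm\delta$ are regular values on $K$ and on $\partial K$, and they patch by a partition of unity. The flow of $\xi_t$ is an isotopy of $K$ carrying $(K_t^+,K_t^-)$ to $(K_{t'}^+,K_{t'}^-)$ for $t,t'\in J$. An isotopy acts trivially on $H^*(K)$. So by~\eqref{eq:pair} we obtain $H^*(N)$-linear isomorphisms $M^*(h_t)\cong M^*(h_{t'})$.

Finally, we check that these are independent of the choices. The admissible fields $\xi_t$ form a convex set, so the choice of field does not matter. If $\delta$ is decreased, take a field preserving both the old and the new levels. If $K$ is replaced by an admissible set containing it in its interior, take a field tangent to both boundaries. In either case the flow commutes with the restriction maps which compare the two versions of~\eqref{eq:pair}. Near any given $t$, two choices of $(K,\delta)$ can both be compared in this way with a third, having larger $K$ and smaller $\delta$. Hence the groups $M^*(h_t)$ form a local system of graded $H^*(N)$-modules on $[0,1]$, and parallel transport is the required isomorphism. \qed

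\end{document}
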